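\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\Ran{\operatorname{Ran}}
\newcommand{\probabom}[1]{\mathbf P_{\omega}\left(#1\right)}
\newcommand{\expectom}[1]{\mathbf E_{\omega}\left(#1\right)}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{A Short Proof of the Quenched Central Limit Theorem in Doubly Stochastic Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of T\'oth's quenched central limit theorem for random walks in doubly stochastic random environment. One weighted energy estimate replaces Nash's entropy argument. Neither the stream tensor nor the relaxed sector condition is used. The proof needs only the $H_{-1}$-condition, so it also removes the $\cL^{2+\varepsilon}$ assumption from the theorem.

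\medskip\noindent
{\sc MSC2010: 60F05, 60K37}

\medskip\noindent
{\sc Key words and phrases:} random walk in random environment, divergence-free drift, quenched central limit theorem, weighted energy estimate.
\end{abstract}

\section{Introduction}

Fix $d\ge1$ and an ergodic, measure preserving action $(\tau_x)_{x\in\Z^d}$ on a probability space $(\Omega,\cF,\pi)$. Put $\cE:=\{\pm e_1,\dots,\pm e_d\}$, and let $p_k:\Omega\to[0,s^*]$, $k\in\cE$, be measurable, with $s^*<\infty$. Given $\omega$, the walk $t\mapsto X(t)$ starts at $0$ and jumps from $x$ to $x+k$ at rate $p_k(\tau_x\omega)$. Its law $\mathbf P_\omega$, with expectation $\mathbf E_\omega$, is the \emph{quenched} law. The reversed rates and the symmetric and antisymmetric parts of the rates are
\[
\hat p_k:=p_{-k}\circ\tau_k,
\qquad
s_k:=\tfrac12(p_k+\hat p_k),
\qquad
v_k:=\tfrac12(p_k-\hat p_k).
\]
Our first two assumptions are \emph{double stochasticity} and \emph{ellipticity} of the symmetric part: $\pi$-a.s.,
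\begin{gather}
\label{bistoch}
\sum_{k\in\cE}p_k=\sum_{k\in\cE}\hat p_k,
\\
\label{ellipt}
s_k\ge s_*>0,\qquad k\in\cE.
\end{gather}
The rates $p_k$ themselves may vanish.

The third assumption concerns the local drift
\[
b:=\sum_{k\in\cE}kp_k=\psi+\varphi,
\qquad
\psi:=\sum_{k\in\cE}ks_k,
\qquad
\varphi:=\sum_{k\in\cE}kv_k.
\]
Write $\cL^p:=\cL^p(\Omega,\pi)$. For $f\in\cL^2$ let $\mu_f$ be its spectral measure, that is, the measure on the torus $\mathbb T^d$ with Fourier coefficients $(f,f\circ\tau_x)$. Let
\[
\cH_{-1}:=\Big\{f\in\cL^2:\ \int_{\mathbb T^d}\Big(\sum_{j=1}^d(1-\cos\xi_j)\Big)^{-1}\mu_f(d\xi)<\infty\Big\}.
\]
The \emph{$H_{-1}$-condition} requires that
\begin{align}
\label{hcond}
\varphi_i\in\cH_{-1},\qquad i=1,\dots,d.
\end{align}

We use it in the following form. Define the bounded operator $\nabla:\cL^2\to(\cL^2)^{\cE}$ and its adjoint by
\[
\nabla_kf:=f\circ\tau_k-f,
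\qquad
\nabla f:=(\nabla_kf)_{k\in\cE},
\qquad
\nabla^*g=\sum_{k\in\cE}\nabla_{-k}g_k .
\]
The symbol of $\nabla^*\nabla$ is $4\sum_j(1-\cos\xi_j)$. By the spectral theorem, $\cH_{-1}$ is therefore the range of $\abs\nabla:=(\nabla^*\nabla)^{1/2}$. The polar decomposition $\nabla=U\abs\nabla$ gives $\nabla^*=\abs\nabla U^*$ and $\abs\nabla=\nabla^*U$, so
\begin{align}
\label{range}
\cH_{-1}=\Ran\nabla^*.
\end{align}
Since $\psi_i=-\nabla_{-e_i}s_{e_i}$ always lies in this range, \eqref{hcond} says that the whole drift is a divergence:
\begin{align}
\label{div}
b=\sum_{k\in\cE}\nabla_{-k}g_k
\qquad\text{for some }g_k\in\cL^2(\Omega,\pi;\R^d).
\end{align}

The environment seen from the walker, $\eta(t):=\tau_{X(t)}\omega$, is a Markov process with the bounded generator $L=\sum_kp_k\nabla_k$. By \eqref{bistoch}, $\int Lf\,d\pi=0$ for $f\in\cL^1$, so $\pi$ is stationary. Integrating the identity $L(f^2)-2fLf=\sum_kp_k(\nabla_kf)^2$ and symmetrizing over the two orientations of an edge gives
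\begin{align}
\label{dirichlet}
-2(f,Lf)=\sum_{k\in\cE}\int_\Omega s_k(\nabla_kf)^2\,d\pi\ge s_*\norm{\nabla f}^2,
\qquad f\in\cL^2.
\end{align}
In particular $Lf=0$ only for constant $f$, so $\eta$ is ergodic.

Under \eqref{bistoch}, \eqref{ellipt} and \eqref{hcond}, Kozma and T\'oth \cite{kozma-toth} proved the central limit theorem (CLT) for $X(t)$ in probability with respect to $\omega$. They also showed that \eqref{hcond} holds exactly when $v$ is the curl of a stationary stream tensor in $\cL^2$. T\'oth \cite[Theorem 1]{toth-18} proved the quenched CLT, for the walk and for additive functionals, assuming in addition that this tensor is in $\cL^{2+\varepsilon}$. He suggested that the extra integrability might be only technical. His later papers \cite{toth-25,toth-26} simplify the operator theory of \cite{kozma-toth} and relax \eqref{ellipt}, for the CLT in probability.

Theorem \ref{thm} below gives both conclusions of \cite[Theorem 1]{toth-18} under \eqref{bistoch}, \eqref{ellipt} and \eqref{hcond} alone. To our knowledge the quenched statement was not known in this generality. For background we refer to \cite{biskup,klo}.

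\section{Results}

Conditions \eqref{bistoch}, \eqref{ellipt} and \eqref{hcond} are in force from now on. The main step is quenched tightness.

\begin{proposition}
\label{prop:tight}
For $\pi$-a.a.\ $\omega$ there is $C(\omega)<\infty$ such that for all $t,K>0$
\[
\probabom{\abs{X(t)}>K\sqrt t}\le C(\omega)K^{-d/(d+1)}.
\]
\end{proposition}

Let $\cG$ be the closed subspace of those $\theta\in(\cL^2)^{\cE}$ for which
\[
\int_\Omega\theta_k\,d\pi=0,
\qquad
\theta_{-k}\circ\tau_k=-\theta_k,
\qquad
\nabla_k\theta_l=\nabla_l\theta_k,
\qquad k,l\in\cE.
\]
It contains $\nabla f$ for every $f\in\cL^2$. Each $\theta\in\cG$ determines, for $\pi$-a.a.\ $\omega$, a \emph{cocycle} $\Theta(x)=\Theta(\omega,x)$ on $\Z^d$ through
\[
\Theta(0)=0,
\qquad
\Theta(x+k)-\Theta(x)=\theta_k(\tau_x\omega).
\]

\begin{proposition}
\label{prop:harm}
For every $\phi\in\cH_{-1}$ there is a $\theta\in\cG$ with
\begin{align}
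\label{harm}
\sum_{k\in\cE}p_k\theta_k=\phi.
\end{align}
\end{proposition}

Given $w_k\in\cL^2(\Omega,\pi;\R^m)$, $k\in\cE$, consider the compensated sum over the jumps of the walk,
\[
M^w(t):=\sum_{r\le t:\ X(r)\ne X(r-)}w_{X(r)-X(r-)}(\eta(r-))
-\int_0^t\sum_{k\in\cE}(p_kw_k)(\eta(r))\,dr .
\]

\begin{proposition}
\label{prop:mart}
Suppose that $w_{-k}\circ\tau_k=-w_k$ for all $k\in\cE$. Then for $\pi$-a.a.\ $\omega$, under $\mathbf P_\omega$,
\[
t^{-1/2}M^w(t)\Rightarrow\cN\Big(0,\ \sum_{k\in\cE}\int_\Omega s_k\,w_k\otimes w_k\,d\pi\Big),
\qquad t\to\infty.
\]
\end{proposition}

The last ingredient is that cocycles are negligible on the diffusive scale.

\begin{proposition}
\label{prop:error}
Let $\Theta$ be the cocycle of any $\theta\in\cG$. For $\pi$-a.a.\ $\omega$ and all $\delta>0$,
\[
\lim_{t\to\infty}\probabom{\abs{\Theta(X(t))}>\delta\sqrt t}=0.
\]
\end{proposition}

The four propositions are combined in Section \ref{ss:end} to give the main result.

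\begin{theorem}
\label{thm}
Assume \eqref{bistoch}, \eqref{ellipt} and \eqref{hcond}.
\begin{enumerate}[(i)]
\item
Let $\phi\in\cH_{-1}$. The solution $\theta\in\cG$ of \eqref{harm} is unique, and for $\pi$-a.a.\ $\omega$, under $\mathbf P_\omega$, as $t\to\infty$,
\[
t^{-1/2}\int_0^t\phi(\eta(r))\,dr\Rightarrow\cN(0,\sigma_\phi^2),
\qquad
\sigma_\phi^2:=\sum_{k\in\cE}\int_\Omega s_k\theta_k^2\,d\pi.
\]
The variance is positive unless $\phi=0$.
\item
Let $\theta^*\in\cG^d$ solve \eqref{harm} coordinatewise with right hand side $b$. For $\pi$-a.a.\ $\omega$, under $\mathbf P_\omega$, as $t\to\infty$,
\[
t^{-1/2}X(t)\Rightarrow\cN(0,\sigma^2),
\qquad
\sigma^2:=\sum_{k\in\cE}\int_\Omega s_k\,(k-\theta_k^*)\otimes(k-\theta_k^*)\,d\pi.
\]
The covariance matrix is nondegenerate: $\sigma^2\ge2s_*I$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}[$\circ$]
\item
The same proof gives convergence of the finite dimensional distributions. As in \cite{toth-18}, tightness in path space is not claimed.
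\item
Besides elementary Hilbert space theory, we use only Nash's inequality on $\Z^d$, the ergodic theorems of Birkhoff, Wiener and Hopf, and the martingale CLT. Each of these, or a stronger form of it, is also used in \cite{toth-18}. No result of \cite{kozma-toth,toth-18,toth-25,toth-26} is assumed.
\item
The decomposition into a martingale and a cocycle is due to Kozlov \cite{kozlov}. Estimating the cocycle by its spatial average and a heat kernel bound goes back to \cite{sidoravicius-sznitman}. We use the form \eqref{split} of this step from \cite{kozma-toth,toth-18}.
\end{enumerate}

\noindent
The proof differs from that of \cite{toth-18} in three places.

\begin{enumerate}[$\circ$]
\item
In \cite{toth-18}, tightness comes from an extension of Nash's moment bound \cite{nash}. There the entropy and the first moment are bounded in terms of each other, with the help of the entropy production and the stream tensor. We differentiate the single quantity $\sum_x\abs x^2\probabom{X(t)=x}^{1+1/d}$ instead, and obtain a bound that can be integrated directly. This is the new idea of the paper. Weighted norms of heat kernels are a familiar tool, see \cite{davies,cks} and, for polynomial weights, \cite{mourrat-otto}. Controlling the unbounded coefficient by an operator ergodic theorem is an idea taken from \cite{toth-18}.
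\item
In \cite{toth-18}, equation \eqref{harm} is solved using the essential skew-self-adjointness of an unbounded operator, which is the main technical result of \cite{kozma-toth}. We observe that any weak limit of resolvents will do. That construction is standard in homogenization, cf.\ \cite{oelschlager,klo}. Uniqueness plays no part in the limit theorem and follows at the end, by the reasoning used in \cite{kozma-toth} to exclude harmonic cocycles.
\item
In \cite{toth-18}, the spatial average of a cocycle is handled by induction on the dimension and the unrestricted multiparameter ergodic theorem. We use the well known approximation by gradients of bounded functions (cf.\ \cite{ads,biskup}), after which the triangle inequality and averages over cubes suffice.
\end{enumerate}

\section{Proofs}

When $\omega$ is fixed we write $F(x):=F(\tau_x\omega)$ for functions $F$ on $\Omega$, and $\nabla_kf(x):=f(x+k)-f(x)$ for functions $f$ on $\Z^d$. Sums over $x$ and $k$ run over $\Z^d$ and $\cE$. If $F\in\cL^1$, then $\pi$-a.s.\ $F(x)$ grows at most polynomially, because $\sum_x(1+\abs x)^{-d-1}\abs{F(x)}$ has finite mean.

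\subsection{Tightness: Proof of Proposition \ref{prop:tight}}

Let $q(t,x):=\probabom{X(t)=x}$. By \eqref{bistoch} the forward equation reads
\begin{align}
\label{forward}
\dot q=\sum_k\hat p_k\nabla_kq .
\end{align}
The number of jumps up to time $t$ is dominated by a Poisson variable of mean $2ds^*t$. So $q$ and $\dot q$ decay faster than any power of $\abs x$, locally uniformly in $t$. This justifies all termwise differentiations and rearrangements below. We use two summation rules:
\begin{align}
\label{adjoint}
\sum_{x,k}\rho\,\hat p_k\nabla_kf&=\sum_{x,k}f\,p_k\nabla_k\rho,
\\
\label{symm}
\sum_{x,k}\hat p_ka_k&=\sum_{x,k}s_ka_k
\qquad\text{if }a_k(x)=a_{-k}(x+k).
\end{align}
Both follow from the substitution $(x,k)\mapsto(x+k,-k)$, the first with the help of \eqref{bistoch}.

We start with the classical diagonal bound of Nash \cite{nash}.

\begin{lemma}
\label{lem:nash}
There is $C_1=C_1(d,s_*)<\infty$ such that, $\pi$-a.s., $q(t,x)\le C_1t^{-d/2}$ for all $t>0$ and $x\in\Z^d$.
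\end{lemma}

\begin{proof}
Nash's inequality \cite{nash,cks} states that
\[
\norm f_2^{2+4/d}\le C(d)\norm f_1^{4/d}\sum_{x,k}(\nabla_kf)^2,
\qquad f\in\ell^1(\Z^d).
\]
By \eqref{forward}, \eqref{adjoint} with $\rho=1$, and \eqref{symm},
\[
\frac{d}{dt}\norm q_2^2
=\sum_{x,k}\hat p_k\big(\nabla_k(q^2)-(\nabla_kq)^2\big)
=-\sum_{x,k}s_k(\nabla_kq)^2
\le-\frac{s_*}{C(d)}\norm q_2^{2+4/d}.
\]
Hence $\norm{q(t,\cdot)}_2^2\le C(d,s_*)t^{-d/2}$. The same bound holds for every row of the time $t$ transition matrix. It also holds for every column, since the transposed matrix belongs to the walk with rates $\hat p_k$, which also satisfy \eqref{bistoch} and \eqref{ellipt}. Now apply Cauchy--Schwarz to the Chapman--Kolmogorov equation at time $t/2$.
\end{proof}

The key estimate concerns
\[
W(t):=\sum_x\abs x^2q(t,x)^{1+\alpha},
\qquad
\alpha:=1/d.
\]

\begin{lemma}
\label{lem:energy}
There is a nonnegative $V\in\cL^1$ such that for $\pi$-a.a.\ $\omega$ and all $t>0$
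\begin{align}
\label{energy}
\dot W(t)\le\sum_xV(x)\,q(t,x)^{1+\alpha}.
\end{align}
\end{lemma}

\begin{proof}
For $y,z\ge0$ we have the following inequality of Stroock--Varopoulos type:
\[
(1+\alpha)y^\alpha(z-y)\le z^{1+\alpha}-y^{1+\alpha}
-\alpha\big(z^{(1+\alpha)/2}-y^{(1+\alpha)/2}\big)^2 .
\]
Indeed, after expanding the square it becomes
\[
y^\alpha z\le\frac{1-\alpha}{1+\alpha}\,z^{1+\alpha}+\frac{2\alpha}{1+\alpha}\,(yz)^{(1+\alpha)/2},
\]
which is the weighted arithmetic--geometric mean inequality, as $0<\alpha\le1$. Put $u:=q^{(1+\alpha)/2}$. Taking $y=q(t,x)$ and $z=q(t,x+k)$, we get from \eqref{forward}
\[
\partial_t(u^2)\le\sum_k\hat p_k\big(\nabla_k(u^2)-\alpha(\nabla_ku)^2\big).
\]
Multiply by $\abs x^2$ and sum over $x$. In the first term use \eqref{adjoint} and $\nabla_k\abs x^2=1+2x\cdot k$. In the second, bound $\abs x$ from below by $m_k(x):=\min(\abs x,\abs{x+k})$, and then use \eqref{symm} and \eqref{ellipt}. This gives
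\begin{align}
\label{three}
\dot W\le2ds^*\sum_xu(x)^2+2\sum_xu(x)^2\,x\cdot b(x)-\alpha s_*\sum_{x,k}m_k^2(\nabla_ku)^2 .
\end{align}

It remains to bound the drift term. By \eqref{div} and summation by parts it equals $2\sum_{x,k}g_k(x)\cdot D_k(x)$, where
\[
D_k(x):=(x+k)\,u(x+k)^2-x\,u(x)^2.
\]
We may write $D_k(x)$ either as $x\nabla_k(u^2)(x)+k\,u(x+k)^2$ or as $(x+k)\nabla_k(u^2)(x)+k\,u(x)^2$. Choose the form in which the coefficient of $\nabla_k(u^2)$ is shorter. With $S_k(x):=u(x)^2+u(x+k)^2$ we obtain
\[
\abs{D_k}\le m_k\abs{\nabla_k(u^2)}+S_k\le m_k\abs{\nabla_ku}\sqrt{2S_k}+S_k .
\]
Young's inequality now yields
\[
2\abs{g_k}\abs{D_k}\le\alpha s_*m_k^2(\nabla_ku)^2+\gamma_kS_k,
\qquad
\gamma_k:=\frac{2\abs{g_k}^2}{\alpha s_*}+2\abs{g_k}\in\cL^1 .
\]
Summed over $x$ and $k$, the first term on the right cancels the last term of \eqref{three}. What is left is \eqref{energy}, with
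$V:=2ds^*+\sum_k(\gamma_k+\gamma_k\circ\tau_{-k})$.
\end{proof}

By Lemma \ref{lem:nash}, $q^\alpha\le C_1^\alpha t^{-1/2}$. So Lemma \ref{lem:energy} gives
\begin{align}
\label{wdot}
\dot W(t)\le C_1^\alpha\,t^{-1/2}\dot A(t),
\qquad
A(t):=\int_0^t\expectom{V(\eta(r))}dr .
\end{align}
Hopf's maximal ergodic theorem \cite{hopf,krengel} implies that if $P$ is a Markov operator preserving $\pi$ and $0\le F\in\cL^1$, then $\sup_{n\ge1}n^{-1}\sum_{j=0}^{n-1}P^jF<\infty$, $\pi$-a.s. For $P=e^L$ and $F=A(1)$ the sum equals $A(n)$. Moreover $A$ is increasing, and $\dot A$ is bounded on $[0,1]$ because $V(x)$ grows at most polynomially. Hence
\[
A^*(\omega):=\sup_{t>0}A(t)/t<\infty,
\qquad\pi\text{-a.s.}
\]
Since $W(0)=0$, integrating \eqref{wdot} by parts gives
\[
W(t)\le C_1^\alpha\Big(t^{-1/2}A(t)+\frac12\int_0^tr^{-3/2}A(r)\,dr\Big)\le2C_1^\alpha A^*(\omega)\sqrt t .
\]
Finally, by H\"older's inequality, for every $R>0$
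\[
\sum_{\abs x>R}q(t,x)
\le W(t)^{\frac d{d+1}}\Big(\sum_{\abs x>R}\abs x^{-2d}\Big)^{\frac1{d+1}}
\le C(d)\Big(\frac{W(t)}R\Big)^{\frac d{d+1}}.
\]
Take $R=K\sqrt t$. \qed

\medskip\noindent
{\bf Remark.}
The exponent $1+\alpha$ must exceed $1$ to produce the negative term in \eqref{three}. It must be less than $1+2/d$ for $t^{-\alpha d/2}$ to grow like a power when integrated, and for $\abs x^{-2/\alpha}$ to be summable at infinity. This is why neither the second moment ($\alpha=0$) nor, for $d\ge2$, the weighted $\ell^2$-norm ($\alpha=1$) would serve.

\subsection{Harmonic coordinates: Proof of Proposition \ref{prop:harm}}

By \eqref{range}, $\phi=\nabla^*h$ for some $h\in(\cL^2)^{\cE}$. For $\lambda>0$ let $f_\lambda:=-\int_0^\infty e^{-\lambda t}e^{tL}\phi\,dt\in\cL^2$, so that
\begin{align}
\label{resolvent}
\sum_kp_k\nabla_kf_\lambda=\phi+\lambda f_\lambda .
\end{align}
Take the scalar product with $f_\lambda$ and use \eqref{dirichlet}:
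\[
\lambda\norm{f_\lambda}^2+\frac{s_*}2\norm{\nabla f_\lambda}^2\le-(f_\lambda,\phi)\le\norm h\norm{\nabla f_\lambda}.
\]
Thus $\norm{\nabla f_\lambda}$ and $\lambda\norm{f_\lambda}^2$ are bounded. Along some sequence $\lambda\to0$, therefore, $\nabla f_\lambda$ converges weakly to some $\theta\in\cG$, while $\lambda f_\lambda\to0$ in $\cL^2$. Since the $p_k$ are bounded, the weak limit of \eqref{resolvent} is \eqref{harm}. \qed

\subsection{Martingale CLT: Proof of Proposition \ref{prop:mart}}

We use the martingale CLT in the following form \cite[Theorem VIII.3.22]{jacod-shiryaev}. Let $M_T$ be square integrable $\R^m$-valued martingales starting at $0$. Suppose that for all $t,\delta>0$, in probability as $T\to\infty$,
\begin{enumerate}[(a)]
\item the predictable covariation $\langle M_T\rangle(t)$ tends to $t\Sigma$, with $\Sigma$ deterministic;
\item the compensator of the sum of the squared lengths of the jumps longer than $\delta$, evaluated at time $t$, tends to $0$.
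\end{enumerate}
Then $M_T$ converges in law to Brownian motion with covariance $\Sigma$.

For $\pi$-a.a.\ $\omega$ the $w_k(x)$ grow at most polynomially, so $M_T(t):=T^{-1/2}M^w(Tt)$ is a square integrable $\mathbf P_\omega$-martingale. The quantities in (a) and (b) are
\[
\frac1T\int_0^{Tt}\sum_k(p_k\,w_k\otimes w_k)(\eta(r))\,dr
\qquad\text{and}\qquad
\frac1T\int_0^{Tt}F_{\delta\sqrt T}(\eta(r))\,dr,
\]
where $F_n:=\sum_kp_k\abs{w_k}^2\mathbf 1_{\{\abs{w_k}>n\}}$. By Birkhoff's theorem for $\eta$ and Fubini's theorem, the following holds $\mathbf P_\omega$-a.s.\ for $\pi$-a.a.\ $\omega$. The first quantity tends to $t\Sigma$, with $\Sigma=\sum_k\int p_k\,w_k\otimes w_k\,d\pi$. The upper limit of the second is at most $t\int F_n\,d\pi$ for every integer $n$, and so it is zero.

Since $w_{-k}\circ\tau_k=-w_k$, the matrix $\Sigma$ is unchanged if $p_k$ is replaced by $\hat p_k$, and hence also if it is replaced by $s_k$. \qed

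\subsection{Negligible cocycles: Proof of Proposition \ref{prop:error}}

Let $Q_N:=\{-N,\dots,N\}^d$ and $n:=2N+1$.

\begin{lemma}
\label{lem:sublinear}
For every $\theta\in\cG$, $\pi$-a.s.,
\[
\Lambda(\theta):=\varlimsup_{N\to\infty}n^{-d-1}\sum_{x\in Q_N}\abs{\Theta(x)}=0 .
\]
\end{lemma}

\begin{proof}
First, gradients are dense in $\cG$. Indeed, if $\zeta\in\cG$ is orthogonal to all of them, then $\nabla^*\zeta=0$, and
\[
\nabla^*\nabla\zeta_l=\sum_k\nabla_{-k}\nabla_l\zeta_k=\nabla_l\nabla^*\zeta=0 .
\]
So $\nabla\zeta_l=0$. By ergodicity $\zeta_l$ is constant, and thus zero. As $\nabla$ is a bounded operator, the gradients of bounded functions are dense in $\cG$ as well.

Join $0$ to $x\in Q_N$ by changing the coordinates one after the other. This gives
\[
\abs{\Theta(x)}\le\sum_{i=1}^d\sum_{j=-N}^N\abs{\theta_{e_i}(x_1,\dots,x_{i-1},j,0,\dots,0)} .
\]
Summing over $x$, with $Q_N^i:=\{-N,\dots,N\}^i\times\{0\}^{d-i}$, we get
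\[
n^{-d-1}\sum_{x\in Q_N}\abs{\Theta(x)}\le\sum_{i=1}^dn^{-i}\sum_{y\in Q_N^i}\abs{\theta_{e_i}(y)} .
\]
Wiener's ergodic theorem \cite{wiener,krengel} states that for a measure preserving $\Z^i$-action, ergodic or not, the averages of an integrable function over centred cubes converge a.s.\ to a function with the same integral. Hence
\[
\int_\Omega\Lambda(\theta)\,d\pi\le\sum_{i=1}^d\int_\Omega\abs{\theta_{e_i}}\,d\pi\le\sqrt d\,\norm\theta .
\]
For bounded $f$, the cocycles of $\theta$ and $\theta-\nabla f$ differ by at most $2\norm f_\infty$, so $\Lambda(\theta)=\Lambda(\theta-\nabla f)$. Therefore $\int\Lambda(\theta)\,d\pi\le\sqrt d\,\inf_f\norm{\theta-\nabla f}=0$.
\end{proof}

By Markov's inequality and Lemma \ref{lem:nash},
\begin{align}
\label{split}
\probabom{\abs{\Theta(X(t))}>\delta\sqrt t}
\le\probabom{\abs{X(t)}>K\sqrt t}
+\frac{C_1}{\delta\,t^{(d+1)/2}}\sum_{\abs x\le K\sqrt t}\abs{\Theta(x)} .
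\end{align}
For fixed $K$ the last term tends to $0$ as $t\to\infty$, by Lemma \ref{lem:sublinear}. Then let $K\to\infty$ and use Proposition \ref{prop:tight}. \qed

\subsection{Conclusion: Proof of Theorem \ref{thm}}
\label{ss:end}

Let $\theta$ and $\theta^*$ be any solutions provided by Proposition \ref{prop:harm}, with cocycles $\Theta$ and $\Theta^*$. The proposition applies to the coordinates of $b$ by \eqref{range} and \eqref{div}. Put $w_k:=k-\theta^*_k$, so that $\sum_kp_kw_k=0$. By the definition of the martingales,
\[
\int_0^t\phi(\eta(r))\,dr=-M^{\theta}(t)+\Theta(X(t)),
\qquad
X(t)=M^w(t)+\Theta^*(X(t)).
\]
Propositions \ref{prop:mart} and \ref{prop:error} now give both limit theorems.

If $\sigma_\phi^2=0$, then $\theta=0$ by \eqref{ellipt}, and so $\phi=0$. Conversely, if $\theta\in\cG$ solves \eqref{harm} with $\phi=0$, the limit theorem just proved forces $\sum_k\int s_k\theta_k^2\,d\pi=0$, so $\theta=0$. By linearity, this proves uniqueness. Finally, the $\theta_k^*$ have mean zero, so for $a\in\R^d$
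\[
a\cdot\sigma^2a\ge s_*\sum_k\int_\Omega(a\cdot k-a\cdot\theta_k^*)^2\,d\pi\ge s_*\sum_k(a\cdot k)^2=2s_*\abs a^2 .
\]
This completes the proof. \qed

\end{document}
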